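\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\sep}{\operatorname{sep}}

\title{Optimal Dynamic Point Location in Planar Subdivisions\\ on a Pointer Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider point location among $n$ non-crossing segments, under insertions and deletions, on a pointer machine.
The dynamic Trapezoidal Search Tree of Brankovic, Grujic, van Renssen and Seybold works in this model and spends expected $\O(\log^2 n)$ time on the update of a random segment.

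We give a Las Vegas structure with expected size $\O(n)$, expected query time $\O(\log n)$, and expected amortized update time $\O(\log n)$, for arbitrary online update sequences.
All three bounds are optimal.
To our knowledge, they were previously attained together only with random access memory, even for horizontal segments.
\end{abstract}

\section{Motivation}
Many geometric algorithms keep a changing set $S$ of $n$ non-crossing segments and repeatedly ask for the segment directly above a point $q$.
This \emph{vertical ray shooting} query is the core of dynamic point location, since in a connected subdivision the edge above $q$ identifies the face of $q$.
In one dimension, a balanced search tree has linear size and logarithmic query and update time, and it needs only comparisons and pointers.
We ask whether the same can be had in the plane.

Brankovic et al.~\cite{BGRS} approach this question by dynamizing the Trapezoidal Search Tree (TST), which has expected size $\O(n\log n)$.
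Their main theorem bounds the expected cost of inserting a segment $s$ by $\O(\log^2 n)$.
The bound has to be read as an average over $s\in S$ (cf.~\cite{GS}).
Indeed, place $n-1$ short segments with disjoint $x$-ranges above one long segment $s$.
If $s$ has priority $r$, then $2(r-1)$ earlier vertical cuts cross it, so its insertion creates $\Omega(n)$ nodes in expectation.
Our goal is to lower the update bound to $\O(\log n)$ in the same machine model, with linear size and without any assumption on the updated segments.

\subsection{Related Work}
For random updates, dynamic trapezoidal structures go back to Mulmuley~\cite{Mul} and Schwarzkopf~\cite{Sch}.
The conference version of~\cite{BGRS} obtains expected $\O(\log n)$ time for random updates of the Trapezoidal Search DAG.

Table~\ref{tab} lists linear size structures for arbitrary updates.
Nekrich~\cite{Nek} obtained logarithmic query and update time on the RAM, as Giyora and Kaplan~\cite{GK} had done for horizontal segments.
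The best pointer machine bounds that we know of are the three trade-offs of Chan and Nekrich~\cite{CN}.
They are deterministic and worst-case, and each loses an unbounded factor.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
 & Query & Insertion & Deletion & Machine\\
\hline
Cheng, Janardan~\cite{CJ} & $\log^2 n$ & $\log n$ & $\log n$ & pointer\\
Baumgarten et al.~\cite{BJM} & $\log n\log\log n$ & $\log n\log\log n$ & $\log^2 n$ & pointer\\
Arge et al.~\cite{ABG} & $\log n$ & $\log^{1+\varepsilon}n$ & $\log^{2+\varepsilon}n$ & pointer\\
Chan, Nekrich~\cite{CN} & $\log n(\log\log n)^2$ & $\log n\log\log n$ & $\log n\log\log n$ & pointer\\
 & $\log n$ & $\log^{1+\varepsilon}n$ & $\log^{1+\varepsilon}n$ & pointer\\
 & $\log^{1+\varepsilon}n$ & $\log n$ & $\log n$ & pointer\\
Nekrich~\cite{Nek} & $\log n$ & $\log n$ & $\log n$ & RAM\\
\hline
Theorem~\ref{thm:main} & $\log n$ & $\log n$ & $\log n$ & pointer\\
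\hline
\end{tabular}
\caption{Asymptotic bounds for arbitrary updates. Several bounds, including ours, are amortized or expected.}\label{tab}
\end{table}

We build on several known ideas.
Blocks that are represented by their longest segment, and samples that are cascaded down a segment tree, come from~\cite{CJ,BJM,ABG}.
Our predecessor structure for subsets is a variant of the colored predecessor structures in~\cite{Mor,GK,CN}.
Finding a class of list entries through its gaps is an idea from colored range reporting~\cite{GJS}.
The cells of Section~\ref{sec:near} form a coarse trapezoidal tree (cf.~\cite{AEG}), and the way we count expensive steps in it is related to the weighted telescoping search of Munro and Nekrich~\cite{MN}.

\subsection{Contribution}
We show that vertical ray shooting can be solved on a pointer machine with expected $\O(n)$ space, expected $\O(\log n)$ query time, and expected amortized $\O(\log n)$ update time (Theorem~\ref{thm:main}).
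The updates are arbitrary, and nothing about them is known in advance.
The query bound is optimal, because $n$ different answers must be reachable through records of constant size.
Given this query bound, the update bound is optimal for comparison-based structures already in one dimension~\cite{BGLY,Mai}.
The result is asymptotic.
Unlike the TST, our structure is neither simple nor meant for implementation.

The main obstacle is that an insertion can afford only a constant number of binary searches, whereas a segment tree stores a segment in many lists.
After the basic definitions in Section~\ref{sec:defs}, Section~\ref{sec:guides} treats a sparse sample for which all these searches are affordable.
The two new ingredients handle the remaining segments.
Section~\ref{sec:far} stores the outer parts of a segment in lists that are only approximately sorted.
These lists are arranged in rounds whose query costs and update costs both form convergent series.
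Section~\ref{sec:near} stores the inner part, and postpones every search that would be expensive.
We show that a query meets few lists in which a postponed search matters.
Section~\ref{sec:online} maintains the underlying tree online, and Section~\ref{sec:space} reduces the size to linear.

\section{Basic Definitions, Algorithms and Properties}\label{sec:defs}
As in~\cite{BGRS}, the machine is a pointer machine with arithmetic.
Memory consists of records of constant size that are reached only through pointers, and fair coins are available.
Integers of $\O(\log n)$ bits serve as counters, names and order labels.
We use neither lookup tables nor packed words.
The input is accessed by comparing $x$-coordinates and by orientation tests.

After the usual symbolic shear and an infinitesimal shortening, the segments are disjoint, all endpoints and query points have distinct $x$-coordinates, and no query point lies on a segment.
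A segment \emph{reaches} $q$ if it meets the vertical line through $q$.
The \emph{answer} for $q$ is the lowest such segment above $q$.
Segments that meet a common vertical line have a \emph{vertical order}, which does not depend on the line.
Our queries collect candidate segments above $q$ and return the lowest one.
For correctness it therefore suffices that the answer is a candidate.

The sequence of operations is independent of the coins.
Since answers are unique and always correct, this includes adversaries that adapt to the answers.

We work in \emph{phases}.
A phase that starts with $n$ segments rebuilds everything, lasts for $n/2$ updates, and uses $N=2n$.
We assume that $N$ exceeds a large constant and write $\lambda=\log\log N$.
The following parameters are powers of two.
\begin{itemize}
\item The degree $K$ satisfies $K\le\log^{1/100}N<2K$.
\item The height $h$ is minimal with $K^h\ge 5N$. Thus $h\lambda=\Theta(\log N)$.
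\item The width $m$ satisfies $K^6\le m<K^7$ and $m=h/K^j$ for an integer $j=\O(1)$.
\item The width $L$ is $\Theta(\log^{2/3}N)$, and the sampling rate $p$ is $\Theta(\log^{-5}N)$.
\end{itemize}
By w.h.p.\ we mean with probability $1-N^{-c}$, for any desired constant $c$.
All costs are polynomial in $N$, so the failure events are negligible in expectations.
A union bound gives the following.

\begin{obs}\label{obs:sample}
If each element of a fixed list of polynomial length is marked independently with probability $\pi$, then w.h.p.\ every run of unmarked elements has length $\O(\pi^{-1}\log N)$.
\end{obs}

\subsection{Primitives on Lists}
We use the following known pointer machine structures, all of linear size.
\begin{itemize}
\item Order queries in a list take $\O(1)$ time, with $\O(1)$ amortized time per update~\cite{DS}.
\item Level-linked search trees support updates at a given position in $\O(1)$ amortized time, and finger search over distance $t$ in $\O(\log(t+2))$ time~\cite{HM}.
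Our sorted lists are such trees, unless stated otherwise.
\item In a list of polynomial length, the closest marked predecessor or successor of an element can be found in $\O(\lambda)$ time.
Marking, unmarking, insertion and deletion take $\O(\lambda)$ amortized time~\cite{MeN}.
\item Static vertical ray shooting among $t$ segments takes $\O(\log t)$ time after $\O(t\log t)$ preprocessing~\cite{ST}.
\end{itemize}

\begin{lemma}[Block Search, after~\cite{CJ}]\label{lem:block}
A set of $t$ segments that meet a common vertical line can be stored in $\O(t)$ space such that updates, and ray shooting from points on or to the right of the line, take $\O(\log(t+1))$ time.
The structure can be built from the sorted list in $\O(t)$ time.
\end{lemma}
\begin{proof}
Use a leaf-oriented $(2,4)$-tree on the vertical order.
Each node stores the segment of its subtree that extends farthest to the right, and is \emph{active} if this segment reaches $q$.
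Descend level by level, keeping the last active node whose segment is below $q$ and the first one whose segment is above $q$.
The parent of an active node is active, and each active node shares its segment with a child.
Hence the pair of the next level is among the children of the current pair.
\end{proof}

\begin{lemma}[Subsets]\label{lem:subsets}
Consider a list with at most $C\le N^{\O(1)}$ non-empty, named subsets.
The predecessor and successor of any list element within any subset can be found in $\O(\log C+\lambda)$ time.
Changing a membership takes the same amortized time.
Inserting or deleting a list element at a given position takes $\O(1)$ amortized time.
The space is linear in the number of elements and memberships.
\end{lemma}
\begin{proof}
A dictionary assigns a number from $\{1,\dots,C\}$ to each name in use.
Cut the list into chunks of $\Theta(C\log^2N)$ elements.
Each chunk has a search tree on the numbers, which leads to a search tree on the members of that subset in the chunk.
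If there is more than one chunk, we also keep for each number a copy of the list of chunks, with those chunks marked that contain a member.
A query searches its own chunk and then the closest marked one.
Splitting or merging chunks takes time linear in their size, which is $\O(1)$ amortized.
\end{proof}

\subsection{The Base Tree}
The leaves of the \emph{base tree} are the $x$-coordinates of all endpoints inserted so far, and the open intervals into which they cut the $x$-axis.
Deletions do not change the tree.
Leaves have level $0$, the root has level $h$, and $\lv(u)$ is the level of node $u$.
We identify a node with the vertical slab over its leaves.

The tree is weight-balanced as in~\cite{AV}.
It starts as a path.
A new endpoint splits an interval leaf into three leaves.
A node of level $i\ge1$ with more than $2K^i$ leaves is split between two children, as evenly as possible.
Thus a node of level $i$ has at most $3K^i$ leaves and at most $5K$ children, and $M$ insertions cause $\O(M/K^i)$ splits on level $i$.
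With a search tree on the children of each node, we find the root-to-leaf \emph{path of $q$} in $\O(\log N)$ time.
Until Section~\ref{sec:online} we ignore the cost of splits.

A segment $s$ \emph{spans} $u$ if all leaves of $u$ lie strictly between its endpoints.
It \emph{enters} $u$ if its right endpoint is in $u$ and its left endpoint is not.
All segments that span or enter $u$ meet a common vertical line.
Every structure for entering segments has a mirror image for left endpoints, which we maintain and query without further mention.

Let $\ell(s)$ be the level of the lowest node that contains both endpoints of $s$.
The segments whose endpoints lie in the same two children of a node form a \emph{family} of that node.
We keep every non-empty family as a sorted list, at a cost of $\O(\log N)$ per update.
If $s$ spans $w$, the \emph{host} of $s$ at $w$ is the lowest ancestor of $w$ that contains an endpoint of $s$.
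For a power of two $\mu\le h$, the \emph{$\mu$-stripes} are the sets of levels $\{j\mu+1,\dots,(j+1)\mu\}$ for $j\ge0$.

Suppose $s$ reaches $q$, and its host at the leaf of $q$ has level $i$.
We call $s$ \emph{near} for $q$ if $i$ and $\ell(s)$ lie in the same $m$-stripe, and \emph{far} otherwise.

\section{Searching Among Sampled Guides}\label{sec:guides}
Each segment is a \emph{guide} independently with probability $p$.
A guide $s$ draws a \emph{rank} $r(s)\in\{0,\dots,h\}$ with $\Pr[r(s)\ge j]=K^{-2j}$.
Every node $w$ has two sorted lists.
\begin{itemize}
\item $A(w)$ contains the guides $s$ that span $w$ and whose host at $w$ is at most $r(s)+1$ levels above $w$.
\item $P(w)$ contains the guides that enter $w$.
\end{itemize}
Copies of a guide point to its copies at the parent node.
Both lists are equipped with Lemma~\ref{lem:subsets}.
We introduce their subsets where they are needed.
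There will be $\O(K^9)$ subsets per list and $\O(1)$ per element, so a subset operation takes $\O(\lambda)$ time.

A guide of rank $r$ has $\O(h(5K)^{r+1})$ copies, which is $\O(hK)$ in expectation.
We insert each copy by binary search.
Hence updating a guide takes expected amortized $\O(\log^3N)$ time, which is $\O(1)$ per segment.

\begin{lemma}[Guide Search]\label{lem:guides}
In expected $\O(\log N)$ time we can find, for every node $w$ on the path of $q$, the two neighbors of $q$ in $A(w)$ and elements $\alpha_w,\beta_w\in P(w)\cup\{\pm\infty\}$ with the following properties.
\begin{enumerate}
\item[(i)] Let $t\in S$ span or enter $w$, and reach $q$.
If $t\le\alpha_w$, then $t$ is below $q$.
If $t\ge\beta_w$, then $t$ is above $q$.
If $t>\beta_w$, then $t$ is not the answer.
\item[(ii)] We have $\alpha_w<\beta_w$, and no element of $P(w)$ strictly between them reaches $q$.
\end{enumerate}
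\end{lemma}
\begin{proof}
At the leaf we use binary search in $A(w)$.
There $P(w)$ is empty, and we take $\alpha_w=-\infty$ and $\beta_w=+\infty$.
We then move from $w$ to its parent $u$ in expected $\O(\lambda)$ time.

A subset query gives the predecessor of $q$ in $A(w)\cap A(u)$.
Given $A(u)$, each of its elements is in $A(w)$ independently with probability $K^{-2}$.
So a finger search locates $q$ in $A(u)$ in expected $\O(\log K)$ time.

Let $\beta'$ be the first element of $P(w)\cap P(u)$ that is at least $\beta_w$.
Let $\beta''$ be the lowest element of $P(u)$ that spans $w$ and is above $q$.
Missing elements are $+\infty$.
Both are found by subset queries, in $P(w)$ and $A(w)$ respectively.
Set $\beta_u=\min\{\beta',\beta''\}$ and define $\alpha_u=\max\{\alpha',\alpha''\}$ symmetrically.

A segment that spans or enters $u$ and reaches $q$ also spans or enters $w$.
Thus (i) follows by induction if $\beta_u=\beta'$, and is immediate if $\beta_u=\beta''$.
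The same holds for $\alpha_u$.
Property (i) at $w$ gives $\alpha''<\beta_w$ and $\alpha_w<\beta''$, so $\alpha_u<\beta_u$.
Finally, an element of $P(u)$ that reaches $q$ either spans $w$, and then is not strictly between $\alpha''$ and $\beta''$, or it is in $P(w)$, and then by induction is not strictly between $\alpha'$ and $\beta'$.
\end{proof}

\section{Approximate Orders for Far Segments}\label{sec:far}

\subsection{Reporting With Few Distinct Keys}
We first need a reporting structure for lists with at most $2^d$ distinct keys.
Its essential feature is that the query time can be smaller than $d$.

\begin{lemma}[Few Keys]\label{lem:keys}
Let $\lambda\le d=\O(\log N)$, $2\le f\le K$, and $J=\lceil(\log N)/d\rceil$.
Consider a list of $\O(N)$ entries, some of which belong to one of at most $2^d$ disjoint classes.
Each class has a key.
The following operations can be supported with expected $\O(\sqrt J)$ space per entry.
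\begin{enumerate}
\item[(a)] Insert or delete an entry, given its position and its neighbors in its class, in expected amortized time $\O(\sqrt J\,fd+J+\lambda^2)$.
\item[(b)] Given entries $a<b$ and a value $x$, report the $t$ entries in $[a,b]$ whose key exceeds $x$, in expected time $\O(d/\log f+\lambda^2+f(t+1))$.
\end{enumerate}
Changing keys without changing their order requires no update.
\end{lemma}
\begin{proof}
Let $Q=2^{4d}$.
Each entry draws an independent \emph{height} in $\{0,\dots,J\}$, which is at least $j$ with probability $Q^{-j}$.
For $a<b$, let $\sep(a,b)$ be the largest height in $(a,b]$.
We keep the entries of height at least $j$ as a subset, for each $j$.
Binary search over $j$ with Lemma~\ref{lem:subsets} then computes $\sep(a,b)$ in $\O(\lambda^2)$ time.
For an entry $e$ with class neighbors $e^-$ and $e^+$, put
\[
\eta(e)=\max\{\sep(e^-,e),\ \sep(e,e^+)\},
\]
and put $\eta(e)=J$ if a neighbor is missing.

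Let $j=\sep(a,b)$ be attained at $z\in(a,b]$.
We claim that every class that meets $[a,b]$ has an entry $e\in[a,b]$ with $\eta(e)\ge j$.
If the class meets $[z,b]$, take its first entry there.
Otherwise take its last entry in $[a,z)$.
In both cases a class neighbor of $e$ is missing, or $z$ lies in $(e^-,e]$ or $(e,e^+]$.
This proves the claim.

On the other hand, $(a,b]$ has no entry of height above $j$.
So w.h.p.\ it has $Z=\O(Q\log N)$ entries of height $j$, by Observation~\ref{obs:sample} if $j<J$ and since $Q^J\ge N^4$ otherwise.
Each class has at most $2Z+2$ entries with $\eta\ge j$ in $[a,b]$.
Hence there are $\O(Q^2)$ such entries in total.

Let $g=\lceil\sqrt J\,\rceil$, and let $i^+$ be the smallest multiple of $g$ above $i$.
Consider the intervals $[i,i^+)$ and $[i^+,\infty)$ for $0\le i\le J$.
Every value lies in $\O(\sqrt J)$ distinct intervals, and $[j,\infty)$ is the union of two of them.
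For each interval $I$ we maintain the sublist of entries with $\eta\in I$, also as a subset in the sense of Lemma~\ref{lem:subsets}.

Each sublist is cut into chunks of $\Theta(Q^2)$ entries, or is one smaller chunk.
A chunk is stored in a multiway priority search tree~\cite{McC,Wil}.
This is a leaf-oriented $(f,4f)$-tree in which each node holds the entry of largest key in its subtree that no ancestor holds.
Each node also points to the largest key held by its left siblings, and to that held by its right siblings.
The height is $\O(d/\log f)$.
An update causes $\O(1)$ amortized splits and merges of nodes.
The update, and each split or merge, moves held entries along $\O(1)$ paths at cost $\O(f)$ per level.
So a sublist update takes $\O(fd)$ amortized time, including the rebuilding of chunks.

For (b), we compute $j$ and locate $a$ and $b$ in the two sublists for $[j,\infty)$.
W.h.p.\ the range meets $\O(1)$ chunks.
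In each of them we climb from the two extreme leaves of the range to the root, and test the entries held on the way.
We scan the children of the node where the two paths meet.
Below that node, we scan the siblings inside the range only if their largest key exceeds $x$.
We explore a subtree inside the range only if the key held at its root exceeds $x$.
This costs $\O(1)$ per level, plus $\O(f)$, plus $\O(f)$ per reported entry.
By the claim, we obtain an entry of each class that has to be reported.
The other entries are found by walking along the class lists.

For (a), we recompute $\eta$ for the updated entry $z$ and its class neighbors.
This causes $\O(\sqrt J)$ sublist updates.
If $z$ has height $j\ge1$, it may also change $\sep(e,e^+)$ for one gap of each other class.
This requires that $(e,e^+]$ contains $z$ and no other entry of height at least $j$.
So we find all such $e$ by scanning from $z$ to the previous entry of height at least $j$, in expected $\O(Q^j)$ time.
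Updating their gaps takes $\O(2^d\log^3N)=\O(Q)$ time.
The expected extra cost is $\sum_{j=1}^J Q^{-j}\cdot\O(Q^j)=\O(J)$.
\end{proof}

\subsection{Rows, Rounds and Columns}
We pass from stripe width $h$ to stripe width $m$ in $\O(1)$ \emph{stages}.
Each stage goes from some width $K\nu$ to the width $\nu$, and consists of \emph{rounds}.
A round that starts at width $\mu$ ends at width $\mu'$, where
\[
H=h/\mu,\qquad
f=\min\bigl\{K,\ \max\{2,\,2^{\lfloor(\log H)/10\rfloor}\}\bigr\},\qquad
\mu'=\max\{\mu/f,\ \nu\}.
\]
Since $H$ at least doubles in each round, there are $\O(\lambda)$ rounds.
Summing over all rounds, we have
\begin{equation}\label{eq:sums}
\sum\frac1{\log f}=\O(1)
\qquad\text{and}\qquad
\sum\frac{f^2\log(fH)}{\sqrt H}=\O(1).
\end{equation}
For the first sum, only $\O(1)$ rounds have $f=2$ or end a stage.
In every other round $\log f\ge(\log H)/20$, and $\log H$ grows by $\log f$, so the terms are bounded by a geometric series.
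The second bound follows from $f\le2H^{1/10}$.

Fix a stage.
For a node $y$ whose level is a positive multiple of $\nu$, the \emph{row} of $y$ is the sorted list of segments $s$ that enter $y$ and have $\ell(s)\le\lv(y)+\nu$.
A segment is in at most one row of the stage.
We cut each row into \emph{blocks} of $\Theta(\log^2N)$ consecutive segments, where a short row is one block, and store each block by Lemma~\ref{lem:block}.
The \emph{winner} of a block is its segment that extends farthest to the right.
An update takes $\O(\log N)$ amortized time here and changes $\O(1)$ winners.
None of this depends on the coins.

Fix a round of the stage.
For a node $u$ whose level is a multiple of $\mu'$, let $Y(u)$ be the set of winners $s$ that enter $u$ and have $\ell(s)$ in the same $\mu$-stripe as $\lv(u)+1$.
A winner is in at most $f$ of these sets, and each set meets at most $K$ rows.
If $\lv(u)$ is not a multiple of $\mu$, then $u$ has a \emph{column} with one \emph{item} for each winner in $Y(u)$.
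The \emph{foot} of an item is the node of level $\lv(u)-\mu'$ that contains its right endpoint.
For a point $q$ in $u$, an item is \emph{relevant} if its foot lies entirely to the right of $q$.
Relevant items reach $q$.

We cannot afford to sort the items, so we sort only a sample.
Let $c$ be a constant with $K^{-2c}\le p/\log N$.
Using fresh coins, each segment draws a \emph{grade} in $\{0,\dots,c\}$, which is at least $j$ with probability $K^{-2j}$.
Items of positive grade are \emph{anchors}.
The column of $u$ is a list $V(u)$ arranged as follows.
\begin{itemize}
\item Its \emph{exact} entries are the anchors and one \emph{dummy} for each guide in $P(u)$.
They appear in vertical order, where a dummy precedes the item of the same segment.
Two dummies $\pm\infty$ delimit the list.
\item Each anchor is immediately followed by the subsequent items of its own row, in order, up to but excluding the next anchor of that row.
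We call them its \emph{followers}.
The items of a row that precede its first anchor are followers of $-\infty$, and keep their relative order.
\end{itemize}
Thus the items of any one row appear in vertical order.

For each $j\in\{0,\dots,c\}$ we apply Lemma~\ref{lem:keys} to $V(u)$, with the $f$ of the round.
In the $j$-th structure, a class consists of the items of grade at least $j$ with a given row and a given foot.
Its key is the position of the foot.
There are at most $K(5K)^{\mu'}$ classes, so we take $d=\Theta(\mu'\lambda)$ and have $J=\Theta(h/\mu')$.

We also keep a search tree on the exact entries, and the anchors of each row as a subset of $V(u)$.
Finally, in each round the sorted list of winners of a row has one subset for each column and one for each class.
These are $K^{\O(\mu)}$ subsets, so an operation on them takes $\O(\mu\lambda)=\O(fd)$ time.
The members of each such subset are also linked in order.

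\begin{lemma}[Far Updates]\label{lem:farupdate}
Inserting or deleting $\O(f\log(fH))$ items in every round takes expected amortized $\O(\log N)$ time in total.
In particular, so does the update of a segment.
\end{lemma}
\begin{proof}
Subset queries in the row of a new item give its class neighbors, and its row predecessor in the column.
If the item is not an anchor, it goes directly behind this predecessor, or behind $-\infty$ if there is none.
An anchor is located by binary search and goes directly in front of the next exact entry.
The items that become its followers are deleted beforehand and inserted again afterwards.
Deletions are symmetric.

An item is an anchor with probability $K^{-2}$, and then has at most $K^2$ followers in expectation.
So an item update causes expected $\O(1)$ updates of $V(u)$.
Since $J=\Omega(H)$, $Jd=\O(\log N)$ and $J=\O(h/m)$, Lemma~\ref{lem:keys} bounds its cost by
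\[
\O\bigl((f/\sqrt H+K^{-2})\log N\bigr).
\]
Multiply by $f\log(fH)=\O(K\lambda)$ and sum over the $\O(\lambda)$ rounds.
The first claim follows from~\eqref{eq:sums} and $\lambda^2=o(K)$.

A segment update changes $\O(f)$ items per round.
A guide also has $\O(h\lambda)$ dummies, which are inserted like anchors without followers.
This takes $\O(\log^2N)$ time and happens with probability $p$.
\end{proof}

\subsection{Searching the Columns}
A query processes, in every round, each column on the path of $q$ as follows.
\begin{enumerate}
\item Let $a$ and $b$ be the dummies of $\alpha_u$ and $\beta_u$.
\item For $j=c,\dots,1$, report the relevant items of grade at least $j$ in $[a,b]$.
Move $a$ to the highest of them below $q$, and $b$ to the lowest of them above $q$, if these exist.
\item Report all relevant items in $[a,b]$.
\item For each row of the column and each $e\in\{a,b\}$, find the last anchor of the row strictly before $e$.
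Scan the row's items from there, or from the start if there is none, through two further anchors.
\item Search the block of every item that was reported or scanned in Steps 3 and 4.
\end{enumerate}

\begin{lemma}[Far Queries]\label{lem:farquery}
These steps take expected $\O(\log N)$ time in total, and they find the answer if it is far.
\end{lemma}
\begin{proof}
Let the answer $s$ be far.
By symmetry, its host contains its right endpoint.
In exactly one stage, the level of the host and $\ell(s)$ lie in the same $K\nu$-stripe but in different $\nu$-stripes.
In this stage $s$ is in the row of a node $y$ on the path of $q$.
Let $s^*$ be the winner of its block.
Then $s^*$ reaches $q$, and its host lies between the host of $s$ and $y$.
Moreover, $\ell(s^*)$ and $\ell(s)$ lie in the same $\nu$-stripe.
So in some round of this stage, the host level of $s^*$ and $\ell(s^*)$ lie in the same $\mu$-stripe but in different $\mu'$-stripes.
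Let $u$ be the node on the path of $q$ at the top of the $\mu'$-stripe of this host.
Then $u$ has a column in which $s^*$ is relevant, and $s$ enters $u$ as well.

By Lemma~\ref{lem:guides}(i) and the choice of $a$ and $b$, we have $a<s\le b$ in vertical order throughout.
No other winner of the row lies between $s$ and $s^*$.
If $s^*$ comes after $b$ in vertical order, it is therefore the first item of its row after $b$.
If it comes before $a$, it is the last item of its row before $a$.
Step~4 scans it in both cases.
Otherwise $s^*$ lies vertically between $a$ and $b$.
Then either its position in $V(u)$ is in $[a,b]$ and Step~3 reports it, or it follows an exact entry before $a$ and Step~4 scans it.
Hence Step~5 finds $s$.

We now count the items seen in one column.
By Lemma~\ref{lem:guides}(ii), no relevant item strictly between $\alpha_u$ and $\beta_u$ is a guide.
The set of relevant items does not depend on the coins, so w.h.p.\ there are $\O(p^{-1}\log N)$ such items.
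Expected $\O(1)$ of them have grade $c$.

Let $a_j$ and $b_j$ be the neighbors of $q$ among all relevant items of grade at least $j$.
Lemma~\ref{lem:guides}(i) gives $a_j<\beta_u$ and $b_j>\alpha_u$.
By induction, $a=\max\{\alpha_u,a_j\}$ and $b=\min\{\beta_u,b_j\}$ hold after iteration $j$.
So each later iteration of Step~2 reports expected $\O(K^2)$ items.
Likewise, the number $t$ of relevant items vertically between $a_1$ and $b_1$ has expectation $\O(K^2)$.

Condition on the guides and on $a_1$ and $b_1$.
This fixes the final $a$ and $b$, and says nothing about the grades of items other than those $t+2$.
So each of the at most $2K$ scans has expected length $t+\O(K^2)$.
An item reported in Step~3 is one of the $t+2$ items, or it is a follower that lies vertically above $b$ and is scanned.
In total we see expected $\O(K^3)$ items, each at cost $\O(f+\lambda)=\O(K)$.

Thus a column costs expected $\O(d/\log f+K^4)$ time.
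This is $\O(\mu'\lambda/\log f)$, since $\mu'\ge K^6$.
A round has at most $h/\mu'$ columns on the path and costs $\O(\log N/\log f)$.
Now apply~\eqref{eq:sums}.
\end{proof}

\section{Postponed Searches for Near Segments}\label{sec:near}
Let $w$ be a node with parent $u$.
Let $S(w)$ be the set of segments $s$ that span $w$, have an endpoint in $u$, and have $\ell(s)$ in the same $m$-stripe as $\lv(u)$.
We call $(s,w)$ a \emph{piece} of $s$, hosted by $u$.
A segment that is near for $q$ is in $S(w)$ for some $w$ on the path of $q$.
Each segment has $\O(Km)=\O(K^8)$ pieces, and each $S(w)$ meets $\O(K^2m)=\O(K^9)$ families.
We allow every piece the time
\[
\Delta=L\log K,\qquad\text{for which}\qquad K^8\Delta=o(\log N).
\]

\subsection{Placed and Pending Pieces}
The guides in $S(w)$ form a sorted list $G(w)$.
We also keep $G(w)$, and its intersection with each family, as subsets of $A(w)$.
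Every other piece at $w$ is either \emph{placed} or \emph{pending}.

Each gap of $G(w)$ has a \emph{bucket}, which is a balanced search tree on the placed pieces in the gap.
Buckets have polylogarithmic size w.h.p., so searching, updating, splitting and joining them takes $\O(\lambda)$ time.
We update buckets by path copying~\cite{ST}, so that buckets of different nodes may share subtrees.
Each tree node keeps a list of the pointers to it, and is freed when this list becomes empty.
Each segment keeps a list of the tree nodes that store it.
Walking upwards from these nodes finds all buckets that contain the segment, in $\O(\lambda)$ time per bucket.

The pending pieces at $w$ that belong to one family form a sorted \emph{pending list}.
It is also a subset of the list of that family.
A family has $K^{\O(m)}$ such subsets.
By Lemma~\ref{lem:subsets}, we can therefore make a new piece pending in $\O(m\lambda)=\O(\Delta)$ amortized time, without any geometric search.

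A piece hosted on a level of at most $2L$ is always placed.
There $|S(w)|\le3K^{2L}$, so binary search takes $\O(\Delta)$ time.
For higher levels, the following trees decide which pieces must be placed.

\subsection{Hot and Cold Cells}
Let $z$ be a node of level $jL$ with $j\ge3$.
The \emph{window} of $z$ consists of $z$ and its descendants at most $L$ levels below it.
It has at most $K^{1.1L}$ nodes.
For a node $w$ of the window, a \emph{cut} of $w$ is a guide of rank at least $2L$ that spans $w$ and has an endpoint in $z$.
The cuts are a subset of $A(w)$, and they divide the slab of $w$ into \emph{cells}.
The node $z$ has one cell, and each cell of a child lies in one cell of the parent.
So the cells of a window form a tree.
For a piece $(s,w)$ we always refer to the window that contains $w$ and its parent.

When a cell is created, it draws an independent \emph{score}, which is at least $i$ with probability $K^{-iL}$.
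The \emph{value} of a cell is the largest score in its subtree.
A cell other than the root is \emph{hot} if it has the same value as its parent, and \emph{cold} otherwise.
The following hold w.h.p.
\begin{enumerate}
\item[(C1)] All scores are $\O(\log N/\Delta)$.
Values drop at cold cells, so a downward path in a window has $\O(\log N/\Delta)$ cold cells.
\item[(C2)] A cell has $\O(K^L\log N)$ hot children.
Indeed, by Observation~\ref{obs:sample}, at most this many cells of its subtree attain the largest score.
\item[(C3)] A cell of $w$ contains $\O(K^{4L}\log N)$ elements of $G(w)$, since each element is a cut with probability $K^{-4L}$.
\end{enumerate}
The cells of a node are stored in a search tree that supports range maxima of values.
Each cell of $u$ keeps, for each child $w$ of $u$, a sorted list of its hot children in $w$.
We maintain the invariant that \emph{every pending piece lies in a cold cell}.

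\begin{lemma}[Near Updates]\label{lem:nearupdate}
A segment can be inserted or deleted in expected amortized $\O(\log N)$ time.
This includes a credit of $\Theta(\Delta)$ for each pending piece.
\end{lemma}
\begin{proof}
If the cell of a piece $(s,w)$ is known, we can place the piece in $\O(\Delta)$ time.
To do so, we find the successor in $G(w)$ of the lower cut of the cell, and use finger search with (C3).
Hence we can \emph{clear} a cell, that is, place all its pending pieces, in $\O(K^9\log N)$ time plus their credits.
The pieces are found by binary search in the pending lists of $w$.

Let $s$ be a new segment that is not a guide.
The search in the lists $A(\cdot)$ from Lemma~\ref{lem:guides}, applied to the endpoints of $s$, gives the cells that contain them.
For a piece $(s,w)$ hosted by $u$, we thus know the cell of $u$ that contains the part of $s$ in $u$.
We do a binary search among its hot children in $w$, in $\O(\Delta)$ time by (C2).
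If one of them contains the piece, we place the piece.
Otherwise we make it pending.
Deleting a piece of either kind also takes $\O(\Delta)$ time.
The total is $\O(\log N+K^8\Delta)=\O(\log N)$.

A guide is inserted in or removed from $\O(K^8)$ lists $G(w)$, where it splits or joins buckets.
This takes $\O(K^8\log N)$ time and happens with probability $p$.

With probability at most $K^{-4L}$, the segment has rank at least $2L$.
It can be a cut in $\O(h)$ windows.
At each node of such a window it meets $\O(1)$ cells, and only these cells can appear, disappear, or have their subtree changed.
We recompute their values bottom-up.
The children of a cell in a node $w$ form an interval among the cells of $w$, so range maxima give its value and list its hot children.
We reset the old hot children, mark the new ones, and clear the latter.
This restores the invariant.
By (C2) it takes $K^{2.1L}\log^{\O(1)}N$ time beyond the credits, which is $\O(1)$ in expectation.
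\end{proof}

\begin{lemma}[Near Queries]\label{lem:nearquery}
If the answer is near, we can find it in expected $\O(\log N)$ time.
\end{lemma}
\begin{proof}
Let $w$ be on the path of $q$.
From the position of $q$ in $A(w)$ we obtain its gap in $G(w)$ and its cell.
We take the upper guide of the gap as a candidate and search the bucket.
This takes $\O(\lambda)$ time per node.

If the cell is cold, we also search each of the $\O(K^9)$ pending lists of $w$.
For the list of a family $F$, we find the predecessor of $q$ in $F\cap G(w)$, and then the successor of this guide in the pending list.
From there, or from the start of the list if there is no such guide, we do a finger search for $q$.
By Observation~\ref{obs:sample} for $F\cap S(w)$, the distance is polylogarithmic.
So a list costs $\O(m\lambda)$ time and a cold cell costs $\O(K^{16}\lambda)$.

The path passes through $\O(\log N/\Delta)$ windows.
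By (C1), it meets $\O((\log N/\Delta)^2)=\O(\log^{2/3}N)$ cold cells.
Since $K^{16}\le\log^{0.16}N$, they cost $o(\log N)$ in total.

No cut separates $q$ from the answer.
So if the piece of the answer at $w$ is pending, then it lies in the cell of $q$, this cell is cold, and the piece is found.
\end{proof}

\section{Offline vs Online -- Splitting Nodes of the Base Tree}\label{sec:online}
A split on level $i$ may affect $\Theta(K^i)$ segments.
On average we can spend only $\O(\lambda)$ time on each, which rules out inserting them again.

\begin{lemma}[Splits]\label{lem:splits}
Starting from the empty set, the splits caused by $M\le N$ insertions take expected $\O(M\log N)$ time in total.
\end{lemma}
\begin{proof}
When a leaf $w$ splits, we copy $A(w)$, $G(w)$ and the pointers to the buckets, in expected $\O(\log N)$ time.

Now let a node $u$ of level $i\ge1$, with parent $v$, split into a left half $u'$ and a right half $u''$.
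Put $W=K^i$.
At most $3W$ segments have an endpoint in $u$, and we list them by scanning the leaves.
Those with one endpoint in each half are \emph{promoted}: their $\ell$ grows from $i$ to $i+1$.
No other value of $\ell$ changes.
We perform six steps.

\emph{1. Pending pieces.}
If $i\ge2L$, we place all pending pieces hosted by $v$ or by a node at most $m$ levels below $v$.
If $i<2L$, there are none.
These include all pending pieces of the families of $u$ and $v$.
A pending list with $t$ pieces is merged with $G(w)$ by finger search.
Since $|G(w)|\le3KW$, this takes time
\[
\O\bigl(t\log(2+KW/t)+t\Delta\bigr)=\O\bigl(t\Delta+KW/K^L\bigr).
\]
The credits pay for the first term.
There are $K^{\O(m)}\le K^{L-1}$ lists, so the rest is $\O(W)$.

\emph{2. Families.}
Each family of $v$ with endpoints in $u$ is divided in two.
The $\O(K^2)$ families of promoted segments are merged into one sorted list.
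This takes $\O(W\lambda)$ time.

\emph{3. Buckets.}
The new set $S(u')$ consists of $S(u)$ and a set $X$ of segments that span $u'$ and end in $u''$.
We can read off $X$ in sorted order from a list of length $\O(W)$.
If $m$ does not divide $i$, this list is the old $S(w)$ for the first child $w$ of $u$.
Otherwise it is the row of $u$ in the last stage.
We copy $G(u)$, which has expected size $\O(pKW)$, share its buckets, and insert $X$ in one sorted pass.
This takes expected $\O(W\lambda)$ time, and $u''$ is symmetric.

Next, we show how to rebuild all pieces hosted by a node $y$ with $t$ leaves in expected $\O(t\lambda)$ time.
Group their segments by the first and last child of $y$ that they span.
We obtain these $\O(K^2)$ groups in sorted order from the families of $y$, and from the sets $S(w)$ of its first and last child.
Drop the segments that are no longer hosted there.
Then sweep over the children, keeping a current list of guides and buckets.
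Between two children, we delete the groups that end and then insert the groups that start, each in one pass along the current list.
At each child, we copy the list and share the buckets.
Each segment causes two bucket operations.
The passes and copies take expected $\O(t+K^2pt)=\O(t)$ further time.

We apply this to $u'$ and $u''$, using the groups of $u$.
If $m$ divides $i$, the promoted segments also lose their pieces further down.
Then we apply it to all descendants of $u$ in the same $m$-stripe, in expected $\O(mW\lambda)$ time.
No other set $S(w)$ changes.

\emph{4. Guides.}
We delete the copies and dummies of all guides with an endpoint in $u$, and insert them again once the other steps are done.
All other guides keep their hosts.
For them it suffices to copy the rest of $A(u)$ to both halves.
Pointers between the different copies of a guide are restored by binary search.
We have $\mathbb E|A(u)|\le\sum_{j\ge0}pK^{-2j}\cdot3K^{i+j+1}=\O(pKW)$.
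So this step takes expected $\O(1+pK^2W\log^3N)=\O(W)$ time.

\emph{5. Cells.}
Only the windows that contain $u$ change, and such windows exist only if $i\ge2L$.
We rebuild their cell trees and clear all hot cells.
The top node of such a window has at most $3K^{L}W$ leaves, so expected $\O(WK^{-3L})$ segments are cuts in it.
Beyond the credits, the expected cost is $K^{1.1L}(1+WK^{-3L})\log^{\O(1)}N=\O(W)$.

\emph{6. Rows and columns.}
Consider a stage whose width $\nu$ divides $i$.
The row of $u$ is divided between the halves, and the sorted list of promoted segments is merged into the row of $u''$.
These segments leave the rows of level $i-\nu$ below $u$, if that level is positive.
We rebuild all these rows in $\O(W)$ time.
Rows exist only on levels of at least $m$, so they have $\O(W/\log^2N)$ old and new winners.
We delete the old winners first and insert the new ones last.
In total this adds $\O(M)$ winner updates.

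In between, we treat each round whose width $\mu'$ divides $i$.
The split divides $Y(u)$ into two parts.
The half of $u$ with the larger part inherits the column of $u$ and the classes with foot $u$.
Columns and classes refer to $u$ through one record per round, so this changes one pointer.
It also preserves the order of the keys.
For each winner of the smaller part, we delete its at most two affected items beforehand and insert them again afterwards.
We call this a \emph{move}.

To count the moves of a round, let $H'=h/\mu'\le fH$.
Give a node $u$ of level $i$ with $|Y(u)|=k$ the potential
\[
\varphi(k)=k\cdot\max\{0,\ \log(kH'/K^i)\}.
\]
Since $k\le3K^i$, a new winner raises the total potential by $\O(f\log(fH))$.
Deletions and splits never raise it.
Suppose the smaller part has $k'\le k/2$ winners.
If $k'\ge W/H'$, the potential drops by at least $k'$.
The other splits cause $\O(M/H')$ moves on each of at most $H'$ levels.
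So the round has $\O(Mf\log(fH))$ moves.
By Lemma~\ref{lem:farupdate}, the moves of all rounds take expected $\O(M\log N)$ time.

Apart from winner updates, moves and credits, a split costs expected $\O(W\lambda)$ time, or $\O(mW\lambda)$ on every $m$-th level.
With $\O(M/K^i)$ splits on level $i$, this sums to $\O(Mh\lambda)=\O(M\log N)$.
\end{proof}

The buckets are never larger than they would be without sharing, so the pieces take $\O(K^8)$ space per segment.
Guides, dummies and cells take expected $\O(M+h)$ space.
There are $\O(M/\log^2N+h)$ winners.
The items of one winner take expected $\O(\lambda K\sqrt{\log N})$ space.
Together with Lemmas~\ref{lem:farupdate}, \ref{lem:farquery}, \ref{lem:nearupdate}, \ref{lem:nearquery} and~\ref{lem:splits}, this gives the following.

\begin{corollary}\label{cor:large}
Start from the empty set and perform $M\le N$ insertions, mixed with deletions.
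After polylogarithmic initialization, updates take expected amortized $\O(\log N)$ time and queries take expected $\O(\log N)$ time.
The expected size is $\O(K^8M)+\log^{\O(1)}N$.
\end{corollary}

\section{Reduction to Linear Size}\label{sec:space}
To save space, we hand only a small fraction of the segments to Corollary~\ref{cor:large}.
The others go to a structure that supports only deletions and can be built in $o(\log N)$ time per segment.

\begin{lemma}[Old Segments]\label{lem:old}
Given the base tree and the sorted families of at most $N$ segments, we can build a structure of expected size $\O(N)$ in expected $\O(K^4N)$ time, with the following properties.
It declares expected $\O(N/\log N)$ segments \emph{exposed}.
A deletion takes expected amortized $\O(\log N)$ time and exposes expected $\O(1)$ further segments.
A query takes expected $\O(\log N)$ time and finds the answer, unless the answer is exposed.
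\end{lemma}
\begin{proof}
Freeze a copy of the base tree, draw guides, and build the lists of Section~\ref{sec:guides}.
Let the answer $s$ belong to a family of $v$, and let $w$ be the child of $v$ on the path of $q$.
Up to symmetry, $s$ either enters $w$ or spans $w$.

\emph{Entering segments.}
Let $R(w)$ be the sorted list of the segments that enter $w$ and belong to families of its parent.
We obtain it by merging $\O(K)$ families.
Put $B=p^{-1}\log N$.
A list with fewer than $B$ segments is stored by Lemma~\ref{lem:block} and always searched.
A longer list is cut into blocks of size $\Theta(B)$, each stored by Lemma~\ref{lem:block}.
A segment of such a block is exposed if it extends farther to the right than all remaining guides of the block.

Initially a block has at most $1/p$ exposed segments in expectation, which is $\O(N/\log N)$ in total.
A deletion exposes at least $j$ segments only if it removes a guide and the $j$ next shorter segments of the block are not guides.
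So it exposes at most $\sum_{j\ge1}p(1-p)^j\le1$ segments in expectation.
Scanning the block whenever a guide is deleted takes expected $\O(pB)=\O(\log N)$ time.

The guides of $R(w)$ are a subset of $P(w)$.
A query finds the last of them that is at most $\alpha_w$ and the first that is at least $\beta_w$.
It searches their two blocks in $\O(\lambda)$ time.
If $s$ is not exposed, its block contains a guide $g$ that reaches $q$.
By Lemma~\ref{lem:guides}, we have $\alpha_w<s\le\beta_w$, and either $g\le\alpha_w$ or $g\ge\beta_w$.
So one of the two guides lies between $s$ and $g$, inclusively, and thus in the block of $s$.

\emph{Spanning segments.}
Consider the segments in the families of $v$ that span at least one child.
We order them such that the segments spanning any one child appear in vertical order.
Such an order exists, because the relation of lying below is acyclic for disjoint segments~\cite{GY}.
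To compute it, we repeatedly remove a minimal element among the lowest remaining segments of the $\O(K^2)$ families.
This element is minimal among all remaining segments, since the members of a family span the same children.
Each removal takes $\O(K^4)$ time.

Cut the order into groups of $K$ consecutive segments and build a static ray shooting structure for each group.
Each child $w$ has a sorted list of the groups that have a member spanning $w$, each represented by one such member.
Each group has a search tree on its at most $5K$ list entries.
The total size is linear.
A deletion rebuilds one group and its entries in $\O(K^2)$ amortized time.

The guides that span $w$ and belong to families of $v$ are a subset of $A(w)$.
A query finds the predecessor of $q$ among them.
It starts a finger search at the entry of this guide's group, or at the start of the list if there is no such guide.
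The distance is polylogarithmic by Observation~\ref{obs:sample}.
So in $\O(\lambda)$ time we find the two consecutive groups whose representatives enclose $q$.
One of them contains $s$, and we search both.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
A set of $n$ non-crossing segments can be maintained on a pointer machine in expected $\O(n)$ space, under any online sequence of insertions and deletions, such that each update takes expected amortized $\O(\log n)$ time.
A vertical ray shooting query takes expected $\O(\log n)$ time and is always answered correctly.
\end{theorem}
\begin{proof}
During a phase we maintain the base tree and the sorted families of all segments.
This takes $\O(N)$ space and, by Step~2 of Lemma~\ref{lem:splits}, $\O(\log N)$ amortized time per update.
Building them by insertions at the start of the phase costs the same amortized time.

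At the start of the phase, and then after every $\lceil N/K^8\rceil$ updates, we build the structure of Lemma~\ref{lem:old} for the current set.
This costs $\O(K^{12})=o(\log N)$ amortized time per update.
At the same moments we start a new, empty structure $\D$ from Corollary~\ref{cor:large}, which has its own base tree and its own coins.
It receives every segment that is newly inserted or exposed.
A deletion is applied to each structure that contains the segment.

Between two rebuilds, $\D$ receives expected $\O(N/K^8+N/\log N)=\O(N/K^8)$ segments, and never more than $N$.
So its expected size is $\O(N)$, and it costs expected amortized $\O(\log N)$ time per update.
A query is sent to both structures, and one of them finds the answer.
Since $N=\Theta(n)$ throughout the phase, the theorem follows.
\end{proof}

For a connected subdivision, the standard reduction stores the boundary of each face in a balanced tree that supports split and join (see, e.g.,~\cite{CJ}).
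The face below the answer is then found in $\O(\log n)$ time.
Thus the bounds of Theorem~\ref{thm:main} also hold for point location in connected planar subdivisions, under insertions and deletions of edges.

Our bounds rely on both randomization and amortization.
We leave open whether a pointer machine can achieve them deterministically or in the worst case.

\end{document}
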